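\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[Analyticity of the Bohr--Jessen density functions]
{Analyticity of the density functions in the Bohr--Jessen limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For $\sigma>1/2$, the values of $\log\zeta(\sigma+it)$ have a limiting distribution with a smooth density function.
Jessen and Wintner showed in 1935 that this function is entire when $\sigma<1$.
We determine its points of analyticity for every $\sigma\geq1$.
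For $\sigma=1$ it is quasi-analytic but nowhere analytic, and we find the exact growth rate of its derivatives on every open set.
For $\sigma>1$ it fails to be analytic precisely on an explicit union of closed curves, which fills the whole support if $\sigma\leq3/2$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec1}
The oldest limit theorem for the values of the Riemann zeta-function is due to Bohr--Jessen \cite{BohrJessen}.
For each $\sigma>1/2$, they obtained a continuous function $M_\sigma:\mathbb{C}\to\mathbb{R}_{\geq0}$ such that
\[
\lim_{T\to\infty}\frac{1}{2T}\meas\{t\in[-T,T]\mid\log\zeta(\sigma+it)\in A\}
=\int_A M_\sigma(w)\,dw
\]
for every rectangle $A$ with sides parallel to the axes.
Here we identify $\mathbb{C}$ with $\mathbb{R}^2$, and $dw$ is the Lebesgue measure.
In probabilistic terms, $M_\sigma$ is the density function of the logarithm of a random Euler product,
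\[
\log\zeta(\sigma,X)=-\sum_p\log(1-p^{-\sigma}X_p),
\]
where the $X_p$ are independent and uniformly distributed on the unit circle.

Jessen--Wintner \cite{JessenWintner} studied the regularity of $M_\sigma$ through its Fourier transform.
They proved that $M_\sigma$ is always of class $C^\infty$, and that it extends to an entire function of two variables if $1/2<\sigma<1$.
For $\sigma>1$ the support is compact, so analyticity must fail somewhere.
For $\sigma=1$ the support is the whole plane, but their method just misses analyticity.
As far as we know, it has remained undecided whether $M_1$ is real analytic, and the set where $M_\sigma$ fails to be analytic has not been determined for any $\sigma\geq1$.

We answer both questions.
For $0<r<1$, define a closed curve by
\begin{equation}\label{eqGamma}
\gamma_r(\theta)=\left(\arsinh\frac{r\cos\theta}{\sqrt{1-r^2}},\ \arcsin(r\sin\theta)\right),
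\end{equation}
and for $\sigma>1$ define the compact set
\[
K_\sigma=\Bigl\{\frac12\log\zeta(2\sigma)+\sum_p\varepsilon_p\gamma_{p^{-\sigma}}(\theta)
\Bigm|\theta\in\mathbb{R},\ \varepsilon_p\in\{\pm1\}\Bigr\}.
\]

\begin{theorem}\label{thmMain}
The following statements hold.
\begin{itemize}
\item[$(\mathrm{i})$] The function $M_1$ is real analytic at no point of $\mathbb{C}$.
\item[$(\mathrm{ii})$] Let $\sigma>1$. Then $M_\sigma$ is real analytic at $w$ if and only if $w\notin K_\sigma$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{corSupp}
If $1\leq\sigma\leq3/2$, then $M_\sigma$ is real analytic at no point of its support.
\end{corollary}

\subsection{The growth of the derivatives}\label{sec1.1}
We measure the failure of analyticity precisely.
Let $\partial_\theta$ denote the derivative in the direction $e_\theta=(\cos\theta,\sin\theta)$.
For an open set $B\subset\mathbb{R}^2$, put
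\[
\|D^nf\|_B=\sup_{w\in B}\sup_{\theta\in\mathbb{R}}|\partial_\theta^nf(w)|.
\]
For $s\geq1$, we say that $f$ is of Gevrey class $G^s$ at $w$ if there are a neighbourhood $B$ of $w$ and a constant $C$ such that $\|D^nf\|_B\leq C^{n+1}(n!)^s$ for all $n$.
The class $G^1$ is the real analytic class.

\begin{theorem}\label{thmOne}
For every non-empty open set $B\subset\mathbb{C}$, we have
\[
\left(\frac{\|D^nM_1\|_B}{n!}\right)^{1/n}\sim\frac{2}{\pi}\log n
\qquad(n\to\infty).
\]
\end{theorem}

The case $B=\mathbb{C}$ and the Denjoy--Carleman theorem \cite[Section 1.3]{Hormander} show that $M_1$ belongs to a quasi-analytic class.
The constant $2/\pi$ is the same for all $B$, however small the density is there.

\begin{theorem}\label{thmGevrey}
Let $\sigma>1$.
Then $M_\sigma$ is of class $G^s$ at every point if $s>\sigma$, and it is of class $G^s$ at no point of $K_\sigma$ if $1\leq s<\sigma$.
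\end{theorem}

\subsection{Notes on earlier results and on the method}\label{sec1.2}
The closest earlier works are \cite{JessenWintner} and the paper of van Kampen--Wintner \cite{vanKampenWintner}, which treats convolutions of distributions on convex curves and their regions of analyticity.
We claim no novelty for the easy half of Theorem \ref{thmMain} $(\mathrm{ii})$, the analyticity outside $K_\sigma$.
The convexity and symmetry of the curves \eqref{eqGamma} are also classical; see Bohr--Jessen \cite{BohrJessen1936}.
Later work on the line $\sigma=1$ has mainly concerned the tails of the distribution, as in Granville--Soundararajan \cite{GranvilleSoundararajan} and Lamzouri \cite{Lamzouri}.
Up to normalization, $M_\sigma$ is also the ``$M$-function'' of Ihara--Matsumoto \cite{IharaMatsumoto} for Dirichlet $L$-functions.

The difficulty is to exclude cancellation.
Each choice of signs $(\varepsilon_p)$ gives a possible singularity, but uncountably many choices contribute to the same small disc.
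For $\sigma>1$ we separate them by taking limits of translates of the Fourier transform, a device from H\"ormander's study of singular supports of convolutions \cite[Section 16.3]{Hormander}, and then applying the Kronecker--Weyl theorem.
This needs the convergence of $\sum_pp^{-\sigma}$.

For $\sigma=1$ we use an exponential tilt, as in the theory of large deviations.
The curve $\gamma_{1/p}$ differs from a circle by a term of order $p^{-3}$.
This allows one linear functional to favour the sign $+1$ for $p<P$ and the sign $-1$ for $p>P$, and a suitable $P$ makes the two long sums balance at a prescribed point.
No cancellation occurs at a point selected by a linear functional, which is also the principle behind the Titchmarsh--Lions theorem of supports.
The argument needs two dimensions, and it does not apply to one-dimensional laws such as that of $\log|\zeta(1+it)|$.

\vspace{\baselineskip}

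In Section \ref{sec2}, we state two propositions on the Fourier transform for $\sigma=1$, study the local factors, and prove the first proposition.
The second is proved in Section \ref{sec3}.
All results of the present section are deduced in Section \ref{sec4}.

\section{Key propositions}\label{sec2}
Let $\langle\cdot,\cdot\rangle$ be the standard inner product on $\mathbb{R}^2$, extended \emph{bilinearly} to $\mathbb{C}^2$, and put $e_\theta'=(-\sin\theta,\cos\theta)$.
We work with the centred density and its Fourier transform
\[
F_\sigma(w)=M_\sigma\Bigl(w+\frac12\log\zeta(2\sigma)\Bigr),
\qquad
\Phi_\sigma(\omega)=\int_{\mathbb{R}^2}F_\sigma(w)e^{i\langle\omega,w\rangle}\,dw.
\]
The letters $\xi,\eta,v$ always denote real vectors.
For a large integer $n$, we put
\[
U=\frac2\pi n\log n,\qquad L=\log U,
\]
so that $n\sim\frac\pi2U/L$.
The first proposition gives the upper bound in Theorem \ref{thmOne}.

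\begin{proposition}\label{propUB}
Uniformly for $|\eta|\leq U/L^3$, we have
\[
\int_{\mathbb{R}^2}(|\xi|+|\eta|)^n|\Phi_1(\xi-i\eta)|\,d\xi\leq U^ne^{-n+o(n)}.
\]
For large $n$, the region $|\xi|\notin[U/2,2U]$ contributes at most $U^ne^{-1.1n}$.
\end{proposition}

The second proposition will show that a tilted $n$-th derivative of $F_1$ is concentrated at a given point.

\begin{proposition}\label{propTilt}
Fix $w_0\in\mathbb{R}^2$ off the coordinate axes.
There exist a fixed angle $\theta_0$ and, for all large $n$, a vector $\eta_0$ and positive numbers $Y,\Gamma$ with
\[
Y\to\infty,\qquad Y\leq|\eta_0|=o(n),\qquad\Gamma\geq U^ne^{-n-o(n)},
\]
such that $\Psi_n(\omega)=(-i\langle\omega,e_{\theta_0}\rangle)^n\Phi_1(\omega)$ satisfies
\begin{gather}
\int_{\mathbb{R}^2}|\Psi_n(\xi-i(\eta_0+v))|\,d\xi\leq\Gamma e^{\langle v,w_0\rangle+o(Y)}
\quad\text{uniformly for $|v|\leq Y/2$},\label{eqTiltUB}\\
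\sup_{\xi}|\Psi_n(\xi-i\eta_0)|\geq\Gamma e^{-o(Y)}.\label{eqTiltLB}
\end{gather}
\end{proposition}

\subsection{The local factors}\label{sec2.1}
Write $-\log(1-re^{it})=x+iy$ and $\theta=t+y$.
Then $d\theta/dt=\RE(1-re^{it})^{-1}>0$ and $e^{iy}-e^{-x}=re^{i\theta}$.
With $D_r(\theta)=(1-r^2\sin^2\theta)^{1/2}$, the last identity gives $\sin y=r\sin\theta$ and $e^{-x}=D_r(\theta)-r\cos\theta$.
Hence
\[
-\log(1-re^{it})=-\frac12\log(1-r^2)+\gamma_r(\theta),
\qquad
\frac{dt}{d\theta}=m_r(\theta):=1-\frac{r\cos\theta}{D_r(\theta)}.
\]
By independence, we obtain
\begin{equation}\label{eqProd}
\Phi_\sigma(\omega)=\prod_p\phi_{p^{-\sigma}}(\omega),
\qquad
\phi_r(\omega)=\frac1{2\pi}\int_0^{2\pi}e^{i\langle\omega,\gamma_r(\theta)\rangle}m_r(\theta)\,d\theta.
\end{equation}

From now on let $r\leq1/2$.
We have $|\phi_r(\xi-i\eta)|\leq\phi_r(-i\eta)\leq e^{O(r|\eta|)}$.
The mean of $\gamma_r$ in \eqref{eqProd} is $O(r^2)$, so $\phi_r(-i\eta)=1+O(r^2(1+|\eta|)^2)$ when $r|\eta|\leq1$.
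Therefore
\begin{equation}\label{eqTrivial}
\prod_{p\in S}|\phi_{1/p}(\xi-i\eta)|\leq\exp\bigl(O((1+|\eta|)\log\log(10+|\eta|))\bigr)
\end{equation}
for any set $S$ of primes.
In particular, every exponential moment of the partial sums of $\log\zeta(1,X)$ is bounded, and \eqref{eqProd} with $\sigma=1$ holds for all $\omega\in\mathbb{C}^2$.

It follows from \eqref{eqGamma} that
\[
\gamma_r(\theta+\pi)=-\gamma_r(\theta),
\qquad
\gamma_r'(\theta)=\frac{r}{D_r(\theta)}e_\theta'.
\]
Thus $\gamma_r$ is a convex curve with the $\pi$-periodic support function $h_r(\theta)=\langle e_\theta,\gamma_r(\theta)\rangle$, and
\begin{equation}\label{eqSupport}
\gamma_r=h_re_\theta+h_r'e_\theta',
\qquad
h_r+h_r''=r/D_r.
\end{equation}
The derivative of $\gamma_r(\theta)$ in $r$ is $D_r(\theta)^{-1}((1-r^2)^{-1}\cos\theta,\sin\theta)$.
Integrating, we find
\[
h_r(\theta)=\int_0^r\frac{D_x(\theta)}{1-x^2}\,dx,
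\qquad
h_r'(\theta)=-\frac{\sin2\theta}{2}\int_0^r\frac{x^2\,dx}{(1-x^2)D_x(\theta)}.
\]
Since $\artanh r\leq1.1r$, we conclude for real $\theta$ that
\begin{equation}\label{eqH}
h_r(\theta)=lr,\qquad h_r'(\theta)=-\frac{kr^3}{6}\sin2\theta,
\end{equation}
where $1\leq l\leq1.1$, $k\geq1$, and $k,l=1+O(r^2)$.
We also have $|\gamma_r|\leq\max h_r\leq1.1r$.
In a fixed strip around the real axis, $h_r$ is holomorphic and equal to $r+O(r^3)$.

\begin{lemma}\label{lemLocal}
There exist an absolute constant $c_0>0$ and a function $b(\alpha)=b(r,\vartheta,\alpha)$ with the following properties.
Let $\rho\in\mathbb{C}$, $|\IM\vartheta|\leq c_0$, and $\lambda=\rho h_r(\vartheta)$.
Then
\begin{equation}\label{eqRep}
\phi_r(\rho e_\vartheta)=\frac1{2\pi}\int_0^{2\pi}e^{i\lambda\cos\alpha}b(\alpha)\,d\alpha.
\end{equation}
Here $b$ is $2\pi$-periodic in $\alpha$, $|b|\asymp1$, and $b>0$ for real $\vartheta$.
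The function $b-1$ and each of its $\alpha$-derivatives are $O(r)$.
Moreover,
\begin{gather}
|\phi_r(\rho e_\vartheta)|\leq(1+O(r))e^{|\IM\lambda|},\label{eqLocUB}\\
\phi_r(\rho e_\vartheta)=J_0(\lambda)+O\bigl(r|\lambda|e^{|\IM\lambda|}\bigr),\label{eqLocJ}
\end{gather}
and for $\RE\lambda>0$, $|\lambda|\geq1$, we have
\begin{equation}\label{eqLocAs}
\phi_r(\rho e_\vartheta)=\frac{b(0)e^{i(\lambda-\pi/4)}+b(\pi)e^{-i(\lambda-\pi/4)}}{\sqrt{2\pi\lambda}}
+O\left(\frac{e^{|\IM\lambda|}}{|\lambda|}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta$ be real, and put $E(s)=\langle e_\vartheta,\gamma_r(\vartheta+s)\rangle/h_r(\vartheta)$.
This function is real analytic in $(r,\vartheta,s)$, also at $r=0$, where it equals $\cos s$.
We have $E(0)=1$ and $E(\pi)=-1$, and $E'(s)$ is $-\sin s$ times a positive analytic function.
Hence
\[
1-E=2A^2\sin^2(s/2),\qquad1+E=2B^2\cos^2(s/2)
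\]
with positive analytic functions $A,B$ of period $2\pi$ in $s$.
Define $\alpha(s)$ by $\alpha(0)=0$ and $e^{i\alpha/2}=B\cos(s/2)+iA\sin(s/2)$.
Then $\cos\alpha=E$ and $\sin\alpha=AB\sin s$, so $\alpha'>0$.
This change of variables gives \eqref{eqRep} with $b=m_r(\vartheta+s)/\alpha'(s)$.

The function $b$ is positive and analytic on the compact set $[0,1/2]\times(\mathbb{R}/2\pi\mathbb{Z})^2$, and it equals $1$ at $r=0$.
It therefore extends to a strip $|\IM\vartheta|\leq c_0$ with the stated bounds, and \eqref{eqRep} persists by analytic continuation.

Estimate \eqref{eqLocUB} is now clear.
The case $\rho=0$ shows that $b-1$ has mean zero, so $\phi_r-J_0(\lambda)$ is the mean of $(e^{i\lambda\cos\alpha}-1)(b-1)$.
This gives \eqref{eqLocJ}.
Finally, write
\[
b(\alpha)=\frac{b(0)+b(\pi)}2+\frac{b(0)-b(\pi)}2\cos\alpha+g(\alpha)\sin\alpha
\]
with $g$ smooth and periodic.
By one integration by parts, the last term contributes $O(e^{|\IM\lambda|}/|\lambda|)$.
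The functions $1$ and $\cos\alpha$ give $J_0(\lambda)$ and $iJ_1(\lambda)$, and Hankel's asymptotic formulas \cite[Section 7.21]{Watson} yield \eqref{eqLocAs}.
\end{proof}

The same change of variables and van der Corput's lemma give, for real $\xi$,
\begin{equation}\label{eqReal}
|\phi_r(\xi)|+r^{-1}|\nabla\phi_r(\xi)|\ll(1+r|\xi|)^{-1/2}.
\end{equation}

We also recall some properties of $J_0$.
It has the product expansion $J_0(z)=\prod_k(1-z^2/j_k^2)$, where the zeros are simple, $2.4<j_1<j_2<\cdots$, and $j_k=\pi(k-1/4)+o(1)$.
In particular, $|J_0(x+iy)|$ increases with $|y|$.
If $d(z)$ is the distance from $z$ to the nearest zero, then Hankel's formula and the minimum modulus principle give
\begin{equation}\label{eqJLB}
|J_0(z)|\gg(1+|z|)^{-1/2}e^{|\IM z|}\min\{1,d(z)\}.
\end{equation}
Put $\psi(x)=-\log|J_0(x)|\geq0$ for $x>0$.
Since $J_0$ has exponential type $1$, is bounded on $\mathbb{R}$, and has only real zeros, the Poisson formula in the upper half-plane reads
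\[
\log J_0(iy)=y-\frac{2y}\pi\int_0^\infty\frac{\psi(x)}{x^2+y^2}\,dx.
\]
Dividing by $y$ and letting $y\to0$, we obtain
\begin{equation}\label{eqKappa}
\int_0^\infty\frac{\psi(x)}{x^2}\,dx=\frac\pi2.
\end{equation}

\subsection{Proof of Proposition \ref{propUB}}\label{sec2.2}
We first show that, as $u=|\xi|\to\infty$,
\begin{equation}\label{eqDecay}
\log|\Phi_1(\xi-i\eta)|\leq-\Bigl(\frac\pi2-o(1)\Bigr)\frac{u}{\log u}
\quad\text{uniformly for }|\eta|\leq\frac{u}{(\log u)^2}.
\end{equation}
Fix $A>1$.
For $u/A\leq p\leq Au$, we have $\phi_{1/p}(\xi-i\eta)=J_0(u/p)+o(1)$, because $\gamma_r=re_\theta+O(r^3)$ and $m_r=1+O(r)$.
By the prime number theorem, these primes contribute at most
\[
-\left(\int_{1/A}^A\frac{\min\{\psi(x),A\}}{x^2}\,dx+o(1)\right)\frac u{\log u}
\]
to the left-hand side of \eqref{eqDecay}.
By \eqref{eqTrivial}, the other primes contribute at most $o(u/\log u)$.
Letting $A\to\infty$ and using \eqref{eqKappa}, we obtain \eqref{eqDecay}.

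Now write $|\xi|=xU$.
For $x\leq1/10$, the integrand in the proposition is at most $(U/9)^ne^{o(n)}$ by \eqref{eqTrivial}.
For $x\geq1/10$, estimate \eqref{eqDecay} bounds it by
\[
U^n\exp\left(n\Bigl(\log x-(1+o(1))\frac{xL}{L+\log x}\Bigr)\right).
\]
The fraction is $(1+o(1))x$ for $x\leq L^2$, and it is at least $\sqrt x$ for $x\geq L^2$.
The function $\log x-x$ has maximum $-1$, and it is less than $-1.19$ outside $[1/2,2]$.
Both assertions follow by integration.\qed

\section{The Fourier transform at complex frequencies}\label{sec3}
In this section we prove Proposition \ref{propTilt}.
We write $\gamma_p,h_p,\phi_p$ for $\gamma_{1/p},h_{1/p},\phi_{1/p}$.
Implied constants may depend on $w_0$, and $n$ is large.

\subsection{Choice of the parameters}\label{sec3.1}
Let $\theta_0$ be a critical point of the periodic function $\langle w_0,e_\theta\rangle-\sum_p(h_p(\theta)-1/p)$.
Then
\begin{equation}\label{eqTheta}
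\langle w_0,e_{\theta_0}'\rangle=\sum_ph_p'(\theta_0).
\end{equation}
We have $\sin2\theta_0\neq0$, since otherwise \eqref{eqH} and \eqref{eqTheta} would put $w_0$ on a coordinate axis.
Set
\[
W=\exp(L^{2/3}),\qquad Y=U/W,\qquad Z=U/W^2.
\]
By Mertens' theorem, $\sum_{p\leq x}h_p(\theta_0)=\log\log x+C+o(1)$ with a constant $C$.
Choose $P\in\frac12+\mathbb{Z}$ such that
\[
2\log\log P-\log\log Z+C=\langle w_0,e_{\theta_0}\rangle+o(1).
\]
Then $\log P\asymp L^{1/2}$.
Thus $L^A=o(P)$, $P^A=o(W)$, and $W^A=o(U)$ for every fixed $A$; we use these relations freely.
By \eqref{eqSupport} and \eqref{eqTheta}, we have
\begin{equation}\label{eqBalance}
\sum_{p<P}\gamma_p(\theta_0)-\sum_{P<p\leq Z}\gamma_p(\theta_0)=w_0+o(1).
\end{equation}
Finally, we define
\[
\eta_0=-Ye_{\theta_0}-\frac{6YP^2}{\sin2\theta_0}e_{\theta_0}',
\]
so that $Y\leq|\eta_0|\ll YP^2=o(U/L^3)$.

For the rest of this section, let
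\[
\eta=\eta_0+v,\quad|v|\leq Y/2,\qquad
\omega=ue_\theta-i\eta,\quad U/2\leq u\leq2U,\quad\theta\in\mathbb{R}.
\]
All estimates are uniform in $u,\theta,v$.
Polar coordinates extend holomorphically to a complex ball of radius $\asymp U$ around $ue_\theta$.
Hence we may write $\omega=\rho e_\vartheta$ with $\vartheta=\theta+o(1)$, and we put $\lambda_p=\rho h_p(\vartheta)$.
At the real point $ue_\theta$, the functions $\rho$ and $\lambda_p$ have gradients $e_\theta$ and $\gamma_p(\theta)$, by \eqref{eqSupport}.
Taylor's formula and Cauchy's estimates therefore give
\begin{equation}\label{eqTaylor}
\begin{split}
\rho&=u-i\langle\eta,e_\theta\rangle+O(|\eta|^2/U),\\
\lambda_p&=uh_p(\theta)-i\langle\eta,\gamma_p(\theta)\rangle+O(|\eta|^2/(pU)).
\end{split}
\end{equation}
Here $|\eta|^2/U\ll YP^4/W\ll Y/P^2$.
We call $\theta$ \emph{central} if $|\theta-\theta_0|\leq P^{-4}$.
For central $\theta$, it follows that
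\begin{equation}\label{eqCentral}
\begin{split}
\rho&=u+i(Y-\langle v,e_{\theta_0}\rangle)+O(Y/P^2),\\
\IM\lambda_p&=-\langle\eta,\gamma_p(\theta_0)\rangle+O(Y/(pP^2)).
\end{split}
\end{equation}

\subsection{Contribution of the small primes}\label{sec3.2}
Put $t_p=\langle\eta_0,\gamma_p(\theta_0)\rangle$ and $T=\sum_{p\leq Z}|t_p|$.

\begin{lemma}\label{lemSmall}
If $\theta$ is central, then
\[
\prod_{p\leq Z}|\phi_p(\omega)|\leq e^{T+\langle v,w_0\rangle+o(Y)}.
\]
If in addition $v=0$, then the product is at least $e^{T-o(Y)}$.
\end{lemma}

\begin{proof}
By \eqref{eqSupport} and \eqref{eqH}, we have
\[
t_p=\frac Yp\left(\frac{P^2}{p^2}k_p-l_p\right),
\]
where $k_p\geq1$, $1\leq l_p\leq1.1$, and $k_p,l_p=1+O(p^{-2})$.
Hence $t_p\geq2.9Y/p$ for $p\leq P/2$, and $t_p\leq-0.7Y/p$ for $p\geq2P$.
Since $|\langle v,\gamma_p(\theta_0)\rangle|\leq0.55Y/p$, adding this quantity to $t_p$ does not change the sign in either range.
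The sum of $1/p$ over $P/2<p<2P$ is $o(1)$.
Thus \eqref{eqCentral} and \eqref{eqBalance} yield
\begin{equation}\label{eqSumIm}
\sum_{p\leq Z}|\IM\lambda_p|=T+\langle v,w_0\rangle+o(Y).
\end{equation}
The upper bound follows from \eqref{eqLocUB}.

Let $v=0$.
Since $|P-p|\geq1/2$, the formula for $t_p$ gives $|t_p|\gg Y/(pP)$ for every $p$.
Then \eqref{eqCentral} shows that $|\IM\lambda_p|\gg Y/(pP)\geq W/P$ for $p\leq Z$.
This tends to infinity, and $\RE\lambda_p>0$, so one exponential dominates in \eqref{eqLocAs}.
We obtain $|\phi_p(\omega)|\geq U^{-1}e^{|\IM\lambda_p|}$.
The lower bound follows from \eqref{eqSumIm}, because $\pi(Z)\log U\ll Z=o(Y)$.
\end{proof}

\subsection{Contribution of the large primes}\label{sec3.3}
The factors with $p>Z$ are nearly radial, and we compare their product with
\[
R(z)=\prod_{p>Z}J_0(z/p).
\]
Let $\mathcal{R}$ be the rectangle $U/3\leq\RE z\leq3U$, $Y/3\leq\IM z\leq U/\sqrt W$.

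\begin{lemma}\label{lemR}
On $\mathcal{R}$ we have $R'/R\ll L$ and $\IM(R'/R)\ll L^{-1/3}$.
Furthermore,
\begin{equation}\label{eqRLB}
\max_{U\leq u\leq2U}|R(u+iY)|\geq e^{-n-o(n)}.
\end{equation}
\end{lemma}

\begin{proof}
We have $R(z)=\prod_a(1-z^2/a^2)$, where $a$ runs through the numbers $pj_k$ with $p>Z$ and $k\geq1$.
Let $I\subset[0,8U]$ be an interval of length $Y$.
If $pj_k\in I$, then $j_k\leq8W^2$, and $p$ lies in an interval of length $Y/j_k\geq U^{1/2}$.
By the Brun--Titchmarsh inequality, an interval of length $H\geq2$ contains $O(H/\log H)$ primes.
Hence $I$ contains
\[
\ll\sum_{j_k\leq8W^2}\frac{Y}{j_kL}\ll YL^{-1/3}
\]
of the numbers $a$.
Also, there are $O(V\log\log V)$ of them up to $V$, so $\sum_{a>7U}a^{-2}\ll(\log L)/U$.
For $z\in\mathcal{R}$, we deduce that
\begin{gather*}
\left|\frac{R'}R(z)\right|\ll\sum_{a\leq7U}\frac1{|z-a|}+\log L\ll L^{-1/3}\log W+\log L\ll L,\\
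\left|\IM\frac{R'}R(z)\right|\leq2\sum_a\frac{\IM z}{|z-a|^2}\ll L^{-1/3}+\frac{\log L}{\sqrt W}\ll L^{-1/3}.
\end{gather*}

For \eqref{eqRLB}, fix $0<\epsilon<1$ and put $\psi_\epsilon(x)=\epsilon^{-1}\int_1^{1+\epsilon}\psi(xy)\,dy$.
This function is continuous, and it is $O_\epsilon(\min\{x^2,\log(2+x)\})$ by \eqref{eqJLB}.
Since $|R(u+iY)|\geq|R(u)|$, the mean of $-\log|R(u+iY)|$ over $U\leq u\leq(1+\epsilon)U$ is at most $\sum_p\psi_\epsilon(U/p)$.
By the prime number theorem and \eqref{eqKappa}, this sum is asymptotic to
\[
\frac UL\int_0^\infty\frac{\psi_\epsilon(x)}{x^2}\,dx=\Bigl(1+\frac\epsilon2\Bigr)\frac\pi2\frac UL.
\]
As $\epsilon$ is arbitrary, \eqref{eqRLB} follows.
\end{proof}

\begin{lemma}\label{lemLarge}
For every real $\theta$, we have
\[
\prod_{p>Z}|\phi_p(\omega)|\leq|R(u+iY)|e^{O(YP^2L)}.
\]
If $\theta$ is central, then the product equals $|R(u+iY)|e^{o(Y)}$.
\end{lemma}

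\begin{proof}
Let $p>Z$.
Since $\lambda_p=\rho/p+O(Up^{-3})$, formula \eqref{eqLocJ} gives
\begin{equation}\label{eqLargeJ}
\phi_p(\omega)=J_0(\rho/p)+O\bigl(Up^{-2}e^{|\IM\rho|/p}\bigr).
\end{equation}
For $z\in\mathcal{R}$, we have $|z/p|\ll W^2$.
Moreover $d(z/p)\gg1/W$, because either $|z/p|\leq2$ or $\IM(z/p)\gg1/W$.
Hence \eqref{eqJLB} gives
\begin{equation}\label{eqLargeLB}
|J_0(z/p)|\gg W^{-2}e^{\IM z/p}.
\end{equation}

Suppose that $\theta$ is central.
Then $\rho\in\mathcal{R}$ by \eqref{eqCentral}.
The relative error in \eqref{eqLargeJ} is $O(UW^2p^{-2})=o(1)$, and these errors sum to $O(W^4)=o(Y)$.
So the product equals $|R(\rho)|e^{o(Y)}$.
We pass from $\rho$ to $u+iY$ by a vertical segment of length $O(Y)$ and a horizontal segment of length $O(Y/P^2)$.
By Lemma \ref{lemR}, $\log|R|$ changes by $O(YL^{-1/3}+YL/P^2)=o(Y)$.

For general $\theta$, put $z=\RE\rho+i\max\{Y,|\IM\rho|\}$.
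By \eqref{eqTaylor}, we have $z\in\mathcal{R}$ and $z=u+iY+O(YP^2)$.
Since $|J_0(\rho/p)|\leq|J_0(z/p)|$, estimates \eqref{eqLargeJ} and \eqref{eqLargeLB} bound the product by $|R(z)|e^{O(W^4)}$.
The bound $R'/R\ll L$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{propTilt}}\label{sec3.4}
Define
\[
\Gamma=e^T\max_{U/2\leq u\leq2U}u^n|R(u+iY)|.
\]
Then $\Gamma\geq U^ne^{-n-o(n)}$ by \eqref{eqRLB} and $T\geq0$.
Note that
\begin{equation}\label{eqMult}
u^2\cos^2(\theta-\theta_0)\leq|\langle\omega,e_{\theta_0}\rangle|^2
\leq u^2\bigl(\cos^2(\theta-\theta_0)+9W^{-2}\bigr).
\end{equation}
Take $v=0$, $\theta=\theta_0$, and a value of $u$ attaining the maximum in $\Gamma$.
Then Lemmas \ref{lemSmall} and \ref{lemLarge} give \eqref{eqTiltLB}.

For \eqref{eqTiltUB}, we claim that
\begin{equation}\label{eqClaim}
|\Psi_n(\omega)|\leq\Gamma e^{\langle v,w_0\rangle+o(Y)}
\end{equation}
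for all $\theta$ and $U/2\leq u\leq2U$.
If $\theta$ is central, this follows from \eqref{eqMult} and Lemmas \ref{lemSmall} and \ref{lemLarge}, since $nW^{-2}=o(Y)$.
If $\theta-\pi$ is central, it follows from the symmetry $\Psi_n(-\xi-i\eta)=\overline{\Psi_n(\xi-i\eta)}$.
For the remaining $\theta$ modulo $2\pi$, inequality \eqref{eqMult} gives $|\langle\omega,e_{\theta_0}\rangle|^n\leq u^n\exp(-cnP^{-8})$ with some $c>0$.
Using \eqref{eqTrivial} for $p\leq Z$ and Lemma \ref{lemLarge} for $p>Z$, we obtain
\[
|\Psi_n(\omega)|\leq\Gamma\exp\bigl(-cnP^{-8}+O(YP^2L)\bigr).
\]
Since $YP^2L=o(nP^{-8})$, this proves \eqref{eqClaim}.

The annulus $U/2\leq|\xi|\leq2U$ has area $e^{o(Y)}$.
By Proposition \ref{propUB}, its complement contributes at most $U^ne^{-1.1n}\leq\Gamma e^{-n/20}$ to the integral in \eqref{eqTiltUB}.
As $Y=o(n)$, we obtain \eqref{eqTiltUB}.\qed

\section{Completion of the proofs}\label{sec4}

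\subsection{Proof of Theorem \ref{thmOne}}\label{sec4.1}
It suffices to treat $F_1$.
Since $U^ne^{-n}/n!=(\frac2\pi\log n)^ne^{o(n)}$, we must show that $\|D^nF_1\|_B=U^ne^{-n+o(n)}$.
For every $\eta$, the Fourier inversion formula for $F_1(w)e^{\langle\eta,w\rangle}$ gives
\begin{equation}\label{eqInv}
F_1(w)=\frac1{(2\pi)^2}\int_{\mathbb{R}^2}\Phi_1(\xi-i\eta)e^{-i\langle\xi-i\eta,w\rangle}\,d\xi,
\end{equation}
and \eqref{eqDecay} allows us to differentiate under the integral sign.
The upper bound follows from Proposition \ref{propUB} with $\eta=0$.

For the lower bound, choose a disc $B_0\subset B$ of radius $\delta$ whose centre $w_0$ is off the coordinate axes.
We apply Proposition \ref{propTilt} and put $f=\partial_{\theta_0}^nF_1$.
By \eqref{eqInv} and \eqref{eqTiltUB}, we have
\[
|f(w)|e^{\langle\eta_0+v,w\rangle}\leq\Gamma e^{\langle v,w_0\rangle+o(Y)}
\]
uniformly for $w\in\mathbb{R}^2$ and $|v|\leq Y/2$.
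Taking $v$ of length $Y/2$ in the direction of $w-w_0$, we obtain
\begin{equation}\label{eqConc}
|f(w)|e^{\langle\eta_0,w\rangle}\leq\Gamma\exp\Bigl(-\frac Y2|w-w_0|+o(Y)\Bigr).
\end{equation}
In particular, $f(w)e^{\langle\eta_0,w\rangle}$ is integrable, and its Fourier transform is $\Psi_n(\xi-i\eta_0)$.
By \eqref{eqTiltLB}, its $L^1$-norm is at least $\Gamma e^{-o(Y)}$.
By \eqref{eqConc}, the complement of $B_0$ contributes at most $\Gamma e^{-\delta Y/2+o(Y)}$ to this norm.
Therefore
\[
\int_{B_0}|f(w)|e^{\langle\eta_0,w\rangle}\,dw\geq\Gamma e^{-o(Y)}.
\]
Since $Y\leq|\eta_0|=o(n)$, we conclude that $\sup_{B_0}|f|\geq U^ne^{-n-o(n)}$.\qed

\subsection{Proof of Theorem \ref{thmGevrey}}\label{sec4.2}
For the rest of the paper, let $\sigma>1$ and $r_p=p^{-\sigma}$, and write $\gamma_p,h_p,\phi_p$ for the objects with $r=r_p$.
Let $K=K_\sigma-\frac12\log\zeta(2\sigma)$.
We use three standard facts on the class $G^s$ with $s>1$ \cite[Chapter 1]{Rodino}.
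It is an algebra, it contains cutoff functions, and a compactly supported function belongs to it if and only if its Fourier transform is $O(\exp(-c|\xi|^{1/s}))$ for some $c>0$.

By \eqref{eqReal}, we have $|\phi_p(\xi)|\leq1/2$ whenever $r_p|\xi|$ exceeds an absolute constant.
Hence $|\Phi_\sigma(\xi)|\leq\exp(-c|\xi|^{1/\sigma}/\log|\xi|)$ for large $|\xi|$, which proves the first assertion.
For the second we need two lemmas.

\begin{lemma}\label{lemLI}
For all but countably many $\theta$, the numbers $h_p(\theta)$ are linearly independent over $\mathbb{Q}$.
\end{lemma}

\begin{proof}
The functions $h_p$ are analytic, so it suffices to show that they are linearly independent.
If a finite sum $\sum_pn_ph_p$ vanishes identically, then so does $\sum_pn_pr_p(1-r_p^2\sin^2\theta)^{-1/2}$, by \eqref{eqSupport}.
Expanding in powers of $\sin^2\theta$, we get $\sum_pn_pr_p^{2k+1}=0$ for all $k\geq0$.
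Hence every $n_p$ is zero.
\end{proof}

Fix $\theta$ and a number $\beta$ with $1/\sigma<\beta<1$.
For $u>0$, put
\begin{gather*}
g_{p,u}(v)=\frac{\phi_p(ue_\theta+v)}{\phi_p(ue_\theta)},
\qquad
d_p(u)=(1+ur_p)^{1/2}|\phi_p(ue_\theta)|,\\
A_Q(u)=\sum_{p>Q}\left(\frac{r_p}{d_p(u)}\right)^\beta.
\end{gather*}
We regard $u$ as a random variable distributed uniformly on $[V,2V]$.
The denominators are then non-zero almost surely.

\begin{lemma}\label{lemTail}
For large $Q$, we have $\mathbb{E}[A_Q(u)]\ll\sum_{p>Q}p^{-\sigma\beta}$ uniformly in $V>0$.
Moreover, there is $C=C(\beta)$ such that, for any set $S$ of primes greater than $Q$ and any $v\in\mathbb{R}^2$,
\begin{equation}\label{eqTail}
\Bigl|\prod_{p\in S}g_{p,u}(v)-1\Bigr|\leq\exp\bigl(CA_Q(u)|v|^\beta\bigr)-1.
\end{equation}
\end{lemma}

\begin{proof}
Regard $\phi_p(ue_\theta)$ as a function of $\lambda=uh_p(\theta)$.
By \eqref{eqRep} and van der Corput's lemma, this function and its derivative differ from $J_0(\lambda)$ and $J_0'(\lambda)$ by $O(r_p(1+\lambda)^{-1/2})$.
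For a small absolute $c>0$, we have $|J_0'(\lambda)|\gg(1+\lambda)^{-1/2}$ on the intervals $|\lambda-j_k|\leq c$, and $|J_0(\lambda)|\gg(1+\lambda)^{-1/2}$ outside them.
For large $p$, the same bounds hold for $\RE\phi_p$.
Thus, for small $t$, the set of $\lambda$ with $d_p(u)\leq t$ lies in these intervals and has measure $O(t)$ in each.
The range $[Vh_p,2Vh_p]$ meets $O(Vh_p)$ of them, and none if $Vh_p<1$.
Hence $\mathbb{P}(d_p(u)\leq t)\ll t$, and so $\mathbb{E}[d_p(u)^{-\beta}]\ll1$.
This proves the first assertion.

Next, we claim that $|g_{p,u}(v)-1|\ll r_p|v|/d_p(u)$.
If $|v|\leq u/2$ or $ur_p\leq1$, this follows from the gradient bound in \eqref{eqReal}.
Otherwise $(1+ur_p)^{1/2}\ll r_p|v|$, and it follows from $|\phi_p|\leq1$.
Since $\log(1+x)\leq x^\beta/\beta$, we obtain \eqref{eqTail}.
\end{proof}

We now prove the second assertion of the theorem.
We may assume $1<s<\sigma$, and we take $1/\sigma<\beta<1/s$.
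The points at which $F_\sigma$ is of class $G^s$ form an open set.
If this set meets $K$, then by Lemma \ref{lemLI} it contains a point $w_0=\sum_p\varepsilon_p\gamma_p(\theta)$ for which the numbers $h_p=h_p(\theta)$ are linearly independent over $\mathbb{Q}$.
Choose $\delta>0$ and a compactly supported $\chi\in G^s$ such that $\chi(w)=1$ for $|w-w_0|\leq2\delta$ and $\chi F_\sigma\in G^s$.
Write $\chi(w)=\int\check\chi(v)e^{i\langle v,w\rangle}\,dv$.
Then
\begin{equation}\label{eqGev}
\check\chi(v)\ll e^{-c|v|^{1/s}},
\qquad
\int\check\chi(v)\Phi_\sigma(ue_\theta+v)\,dv\ll e^{-cu^{1/s}},
\end{equation}
since the last integral is the Fourier transform of $\chi F_\sigma$ at $ue_\theta$.

Fix $N$ so large that Lemma \ref{lemTail} applies for $Q\geq N$ and $\sum_{p>N}|\gamma_p(\theta)|<\delta$.
For $N\leq Q\leq\infty$, define
\[
I_Q(u)=\int\check\chi(v)\prod_{p\leq N}\sqrt{2\pi uh_p}\,\phi_p(ue_\theta+v)\prod_{N<p\leq Q}g_{p,u}(v)\,dv.
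\]
By \eqref{eqReal}, each factor with $p\leq N$ is $O((1+|v|)^{1/2})$.
Inequality \eqref{eqTail} with $v=-ue_\theta$ gives
\[
\prod_{p>N}|\phi_p(ue_\theta)|^{-1}\leq\exp\bigl(CA_N(u)u^\beta\bigr).
\]
Since $A_N(u)$ is bounded in mean and $\beta<1/s$, the second bound in \eqref{eqGev} shows that
\begin{equation}\label{eqZero}
I_\infty(u)\to0\quad\text{in probability as }V\to\infty.
\end{equation}

We compute the limit law of $I_\infty(u)$ in another way.
With $b$ as in Lemma \ref{lemLocal}, put
\[
\Lambda_p(\tau,v)=b(r_p,\theta,0)e^{i(\tau+\langle v,\gamma_p(\theta)\rangle)}
+b(r_p,\theta,\pi)e^{-i(\tau+\langle v,\gamma_p(\theta)\rangle)}.
\]
Let $\tau_p$ be independent and uniformly distributed on $\mathbb{R}/2\pi\mathbb{Z}$, and define
\[
I_Q^*=\int\check\chi(v)\prod_{p\leq N}\Lambda_p(\tau_p,v)
\prod_{N<p\leq Q}\frac{\Lambda_p(\tau_p,v)}{\Lambda_p(\tau_p,0)}\,dv.
\]
The quotient here is $1+O(r_p|v|/|\cos\tau_p|)$, and $\sum_p(r_p/|\cos\tau_p|)^\beta$ converges almost surely.
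Hence the analogue of \eqref{eqTail} holds, and $I_Q^*\to I_\infty^*$ almost surely by dominated convergence.

For fixed $p$, formula \eqref{eqLocAs} gives
\[
\sqrt{2\pi uh_p}\,\phi_p(ue_\theta+v)=\Lambda_p(uh_p-\pi/4,v)+o(1)
\]
as $u\to\infty$, locally uniformly in $v$.
By the Kronecker--Weyl theorem, $I_Q(u)$ therefore converges in law to $I_Q^*$ for each finite $Q$; the large values of $|v|$ are controlled by \eqref{eqTail} and \eqref{eqGev}.
Furthermore,
\[
|I_\infty(u)-I_Q(u)|\ll\int|\check\chi(v)|(1+|v|)^Ne^{CA_N(u)|v|^\beta}
\bigl(e^{CA_Q(u)|v|^\beta}-1\bigr)\,dv.
\]
By Lemma \ref{lemTail}, this tends to zero in probability as $Q\to\infty$, uniformly in $V$.
Hence $I_\infty(u)$ converges in law to $I_\infty^*$, and \eqref{eqZero} shows that $I_\infty^*=0$ almost surely.

For almost every $(\tau_p)_{p>N}$, the quantity $I_\infty^*$ is thus a trigonometric polynomial in $(\tau_p)_{p\leq N}$ which vanishes identically.
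Put $w_N=\sum_{p\leq N}\varepsilon_p\gamma_p(\theta)$.
Taking the coefficient of $\exp(i\sum_{p\leq N}\varepsilon_p\tau_p)$ and recalling that $b>0$, we obtain
\[
\lim_{Q\to\infty}\int\check\chi(v)e^{i\langle v,w_N\rangle}
\prod_{N<p\leq Q}\frac{\Lambda_p(\tau_p,v)}{\Lambda_p(\tau_p,0)}\,dv=0.
\]
On the other hand, the function multiplying $\check\chi(v)$ is the Fourier transform of a complex measure of total mass $1$, carried by the points $w_N+\sum_{N<p\leq Q}\pm\gamma_p(\theta)$.
These points lie within $2\delta$ of $w_0$, where $\chi=1$.
So the integral equals $1$ for every $Q$, a contradiction.\qed

\subsection{Proofs of Theorem \ref{thmMain} and Corollary \ref{corSupp}}\label{sec4.3}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Statement $(\mathrm{i})$ follows from Theorem \ref{thmOne}, and the failure of analyticity on $K_\sigma$ follows from Theorem \ref{thmGevrey}.

It remains to consider $\sigma>1$ and a point $w_0$ at distance $3\delta>0$ from $K$.
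Choose $N\geq3$ with $\sum_{p>N}\max|\gamma_p|<\delta$.
Consider the analytic map $(\theta_p)_{p\leq N}\mapsto\sum_{p\leq N}\gamma_p(\theta_p)$ on the torus.
At a critical point all $\theta_p$ are congruent modulo $\pi$, so every critical value lies within $\delta$ of $K$.
Hence the map is a proper analytic submersion over the disc $|w-w_0|<2\delta$.
It is locally trivial in the analytic category, as one sees by lifting the two coordinate vector fields orthogonally to the fibres and following their flows.
Integration over the compact fibres then shows that the image of the measure $\prod_{p\leq N}m_{r_p}(\theta_p)\,d\theta_p/2\pi$ has an analytic density in this disc.
Finally, $F_\sigma$ is the convolution of this image with a probability measure supported in $|w|\leq\delta$.
So $F_\sigma$ is analytic near $w_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corSupp}]
By Theorem \ref{thmMain} $(\mathrm{i})$, we may assume $1<\sigma\leq3/2$.
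For every prime $p$ we have $\sum_{q>p}(p/q)^{3/2}>1.1$, where $q$ runs through primes.
Indeed, for $p\leq13$ the terms with $q\leq19$ suffice.
For $p\geq17$ there are at least four primes in $(p,2p]$ by \cite{Ramanujan}, and $4\cdot2^{-3/2}>1.1$.
By \eqref{eqH}, it follows that
\begin{equation}\label{eqKakeya}
h_p(\theta)\leq\sum_{q>p}h_q(\theta)\qquad\text{for all $p$ and $\theta$}.
\end{equation}

Let $w$ belong to the support of $F_\sigma$.
For a sequence of signs $\varepsilon$, put
\[
\mu(\varepsilon)=\min_\theta\Bigl(\sum_p\varepsilon_ph_p(\theta)-\langle w,e_\theta\rangle\Bigr).
\]
Call a finite sequence of signs $\varepsilon'$ admissible if
\[
\mu(\varepsilon',-,-,\ldots)\leq0\leq\mu(\varepsilon',+,+,\ldots).
\]
The empty sequence is admissible, since $|\langle w,e_\theta\rangle|\leq\sum_ph_p(\theta)$.
By \eqref{eqKakeya}, we have $\mu(\varepsilon',+,-,-,\ldots)\leq\mu(\varepsilon',-,+,+,\ldots)$.
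Hence, if $\varepsilon'$ is admissible, so is one of $(\varepsilon',+)$ and $(\varepsilon',-)$.
Since $\mu$ is continuous in the product topology, we obtain a sequence $\varepsilon$ with $\mu(\varepsilon)=0$.
At a minimizing angle $\theta$, the function being minimized and its derivative both vanish.
By \eqref{eqSupport}, this means $w=\sum_p\varepsilon_p\gamma_p(\theta)\in K$.
Theorem \ref{thmMain} $(\mathrm{ii})$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BohrJessen}
H.~Bohr and B.~Jessen, \emph{\"Uber die Werteverteilung der Riemannschen Zetafunktion}, I, Acta Math. \textbf{54} (1930), 1--35; II, ibid. \textbf{58} (1932), 1--55.

\bibitem{BohrJessen1936}
H.~Bohr and B.~Jessen, \emph{On the distribution of the values of the Riemann zeta function}, Amer. J. Math. \textbf{58} (1936), 35--44.

\bibitem{GranvilleSoundararajan}
A.~Granville and K.~Soundararajan, \emph{Extreme values of $|\zeta(1+it)|$}, The Riemann zeta function and related themes, Ramanujan Math. Soc. Lect. Notes Ser., vol.~2, 2006, pp.~65--80.

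\bibitem{Hormander}
L.~H\"ormander, \emph{The analysis of linear partial differential operators}, I and II, Springer-Verlag, Berlin, 1983.

\bibitem{IharaMatsumoto}
Y.~Ihara and K.~Matsumoto, \emph{On certain mean values and the value-distribution of logarithms of Dirichlet $L$-functions}, Q. J. Math. \textbf{62} (2011), 637--677.

\bibitem{JessenWintner}
B.~Jessen and A.~Wintner, \emph{Distribution functions and the Riemann zeta function}, Trans. Amer. Math. Soc. \textbf{38} (1935), 48--88.

\bibitem{vanKampenWintner}
E.~R. van Kampen and A.~Wintner, \emph{Convolutions of distributions on convex curves and the Riemann zeta function}, Amer. J. Math. \textbf{59} (1937), 175--204.

\bibitem{Lamzouri}
Y.~Lamzouri, \emph{The two-dimensional distribution of values of $\zeta(1+it)$}, Int. Math. Res. Not. IMRN (2008), Art. ID rnn106.

\bibitem{Ramanujan}
S.~Ramanujan, \emph{A proof of Bertrand's postulate}, J. Indian Math. Soc. \textbf{11} (1919), 181--182.

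\bibitem{Rodino}
L.~Rodino, \emph{Linear partial differential operators in Gevrey spaces}, World Scientific, Singapore, 1993.

\bibitem{Watson}
G.~N. Watson, \emph{A treatise on the theory of Bessel functions}, second ed., Cambridge University Press, Cambridge, 1944.

\end{thebibliography}

\end{document}
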